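# The exact cost of deduplication under random edits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou and Farnoud bounded the cost of variable-length deduplication on a stream of noisy copies of random strings, and asked whether this cost is within a constant factor of the entropy. We determine the cost to first order. The answer is no: with substitution probability $\delta$, the best marker loses a factor $\Theta(\log(1/\delta))$. We then find the optimal rate over a broad class of exact-match codes with arbitrary chunking, and show that plain fixed-length chunking attains it. Finally, we give efficient deduplication algorithms that attain the entropy itself. We allow source strings of unequal lengths, and insertions and deletions as well as substitutions.

## 1. Background

Logarithms are binary, except for $\ln$.

**The source** of Lou and Farnoud [1], which extends that of Niesen [2], is as follows. Draw $A$ independent lengths from a distribution on $[L/2,2L]$ with mean $L$, and independent uniform binary strings $X_1,\dots,X_A$ of these lengths. Draw $J_1,\dots,J_B$ independently and uniformly from $\{1,\dots,A\}$. Block $b$ is $X_{J_b}$ with each bit flipped independently with a fixed probability $\delta\in(0,1/2)$. The stream $s$ is the concatenation of the $B$ blocks, without delimiters. We let $B\to\infty$ with
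$$L=\Theta(B^{k_1}),\qquad m:=B/A\ge B^{k_2},$$
for constants $k_1,k_2>0$. The entropy is $H(s)=(H(\delta)+o(1))BL$.

**Deduplication** encodes $|s|$ and cuts $s$ into chunks. A new chunk is written as a flag bit followed by the chunk, and is added to a dictionary. A repeated chunk is written as a flag bit and a pointer of $\lceil\log(\text{current dictionary size})\rceil$ bits. In fixed-length deduplication (FLD), chunks have length $\ell$. In variable-length deduplication (VLD), a chunk ends at its first occurrence of the marker $0^M$. We write $\mathcal L$ for the output length.

**Best previous results.** Put $\kappa_0=(1+k_1)/k_2$. The following are proved in [1].

* Let $2^M=\Theta(\log B)$, $\gamma\in(\delta,1/2)$, and $c=\log m/(H(\gamma,\delta)2^{M+1})$, where $H(\gamma,\delta)$ is the cross entropy. Then
$$\frac{\mathbb E\mathcal L_{\rm VLD}}{BL}\le 12(1+c)e^{-c}+4\kappa_0H(\gamma,\delta)\,c+o(1).\tag{1}$$
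If instead $2^M$ is $o(\log B)$ or $\omega(\log B)$, the left side is at least a small absolute constant.
* If all source strings have the same known length, a block-aligned variant of FLD, called AFLD, comes arbitrarily close to $\kappa_0H(s)$ or better.
* Under the same assumption, and for $\delta<1/4$, a difference-encoding scheme comes arbitrarily close to $\frac{H(2\delta)}{H(\delta)}H(s)$ or better.

The order optimality of VLD and the treatment of insertions and deletions are left open in [1]. Motamen, Lou and Farnoud [3] study the different regime of a constant number of edits per block. There VLD can be suboptimal in order, while Niesen's multi-chunk scheme is order optimal. They state that the question for fixed $\delta$ remains open as of November 2026.

## 2. Results

### The edit channel

We replace bit flips by a more general fixed channel. An *instruction* is a non-deterministic random pair $(D,E)\in\{0,1,2,\dots\}\times\{0,1\}$. We assume that $d=\mathbb ED>0$, that $D$ has a finite exponential moment, and that $E$ is uniform given $D=0$.

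On input $x$, draw i.i.d. instructions $(D_t,E_t)$, put $P_t=D_1+\dots+D_t$, and output
$$Y_t=\begin{cases}x_{P_t}\oplus E_t,&D_t\ge1,\\ E_t,&D_t=0,\end{cases}$$
for as long as $P_t\le|x|$. This includes the usual channel with independent deletions, substitutions and insertions of uniform bits. Each block uses an independent run of the channel.

For an infinite uniform input $X$, let $h=\lim_n H(Y_1^n\mid X)/n$. By Lemma 1 below, the limit exists and lies in $(0,1]$. Define
$$N=\frac{BL}{d},\qquad \Lambda=\log N,\qquad \kappa=\frac{\Lambda}{\log m},\qquad \rho=\min\{1,\kappa h\},$$
$$\ell_*=\frac{\Lambda}{\rho}=\max\Big\{\Lambda,\frac{\log m}{h}\Big\}.$$
For large $B$ we have $1\le\kappa\le\kappa_0+o(1)$. Lemma 1 also gives $\mathbb E|s|\sim N$ and $H(s)\sim hN$.

**The model of [1] is the case $D\equiv1$, with $N=BL$ and $h=H(\delta)$.**

### The exact rate of VLD

**Theorem 1.** Let $M=M(B)\ge1$ and $c=\ell_*/2^{M+1}$. If $c$ is bounded, then
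$$\frac{\mathbb E\mathcal L_{\rm VLD}}{N}=(1+c)e^{-c}+\rho c\,(1-e^{-c})+o(1).\tag{2}$$
If $c\to\infty$, then $\mathbb E\mathcal L_{\rm VLD}\ge(1-o(1))N$. Consequently,
$$\rho\ln\frac e\rho-o(1)\le\inf_M\frac{\mathbb E\mathcal L_{\rm VLD}}{N}\le3\rho\ln\frac e\rho+o(1).\tag{3}$$

In the model of [1], with $k_1,k_2$ fixed and $\delta$ small, optimally tuned VLD therefore exceeds the entropy by a factor $\Theta(\log(1/\delta))$. So **VLD is not order optimal**.

### The best possible chunking

Call a substring *unique* if it occurs at only one position of $s$. A *table* is a map from a prefix-free set of nonempty binary words to strings. Fix any sequence $\xi=\xi(B)\to0$.

An *exact-match description* of $s$ is a parsing $s=z_1z_2\cdots$ into nonempty phrases, together with codewords $\omega_1,\omega_2,\dots$, such that:

1. If $z_j$ is unique, then $|\omega_j|\ge|z_j|$.
2. Each phrase $z_j$ is assigned a table that maps $\omega_j$ to $z_j$. At most $N^\xi$ tables are used, and the table changes between consecutive phrases at most $\xi N/\Lambda$ times.

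The cost is $\sum_j|\omega_j|$. The parsing and the tables may depend arbitrarily on all of $s$, and the tables are not charged for. An *exact-match code* is one whose output, apart from a header, is such a description whenever $|s|\le3N$.

FLD and VLD are exact-match codes: use one table per pointer width, and one for the last chunk. So is AFLD, with tables indexed also by chunk length. So is the multi-chunk scheme of [2], with its runs of chunks as phrases. The class also contains deduplication with any self-delimiting chunking rule and any static prefix code for the pointers.

**Theorem 2.**

(a) Every exact-match code has $\mathbb E\mathcal L\ge(\rho-o(1))N$.

(b) For fixed $\varepsilon\in(0,1)$, FLD with $\ell=\lfloor(1-\varepsilon)\ell_*\rfloor$ has $\mathbb E\mathcal L\le(\rho/(1-\varepsilon)+o(1))N$.

Letting $\varepsilon\to0$ slowly, the optimal exact-match rate is $\rho$. Plain FLD attains it despite unequal lengths, insertions and deletions. When $A=B^{1-k_2}$ and $\kappa_0H(\delta)\le1$, the factor $\kappa_0$ of [1] cannot be improved within this class. When $\kappa h\ge1$, no code in the class compresses to first order.

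### Attaining the entropy

Section 7 defines *binned deduplication*, which keeps many small dictionaries.

**Theorem 3.** Binned deduplication is a prefix-free code, and achieves $\mathbb E\mathcal L=(1+o(1))H(s)$ in each of the following cases.

(a) For any channel with $\limsup\kappa h<1$: in time $|s|\,\mathrm{polylog}|s|$, with no knowledge of the source or the channel.

(b) In the model of [1], for all $\delta,k_1,k_2$: in time $|s|^2\,\mathrm{polylog}|s|$, with no knowledge of any parameter.

(c) For any channel and all $k_1,k_2$: with polynomially many arithmetic operations, given the channel law. The exponent depends on the channel.

For example, take $A=L=\sqrt B$ and $\delta=10^{-3}$. The bound (1) exceeds $1$ for all $c$ and $\gamma$. The minimum of (2) over $c$ is about $0.21$. FLD achieves about $0.034$, and binned deduplication achieves the entropy rate, about $0.0114$.

The link between match lengths and entropy goes back to Wyner and Ziv [4]. Deduplicating within bins of similar data is the idea of the Extreme Binning system [5]. The binning rule for Theorem 3(a) resembles context sorting [6].

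## 3. Preliminaries

Implicit constants may depend on the channel, on the constants of the source model, and on parameters declared fixed. Put $\sigma=\Lambda-\log m=\log(AL/d)$. Each of $\sigma$, $\log m$ and $\ell_*$ is $\Theta(\Lambda)$. Also $B=N^{1-\Omega(1)}$.

Let $W(w\mid x)$ be the probability that the output on the infinite input $x$ begins with $w$. For uniform $X$, let $V_n$ be the conditional probability, given $X$, of the observed value of $(Y_1^n,P_n)$.

**Lemma 1.** The limit $h$ exists and lies in $(0,1]$. Both $-\frac1n\log V_n$ and $-\frac1n\log W(Y_1^n\mid X)$ converge to $h$ in $L^1$. Moreover, $\mathbb E|s|\sim N$ and $H(s)\sim hN$.

*Proof.* We use a standard subadditivity argument. Let $Z_{i,j}$ be $-\log V_{j-i}$, computed for the input after position $P_i$ and the instructions $i+1,\dots,j$. Then $0\le Z_{0,j}\le Z_{0,i}+Z_{i,j}$. The law of $Z_{i,j}$ depends only on $j-i$. Disjoint intervals give independent variables, because they use disjoint instructions and disjoint input bits.

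By Fekete's lemma, $\mathbb EZ_{0,n}/n$ tends to its infimum $h'$. Split $[0,n]$ into intervals of a large fixed length and apply the law of large numbers. This gives $\mathbb E(Z_{0,n}/n-h')^+\to0$. Since the means converge, $Z_{0,n}/n\to h'$ in $L^1$.

The variable $\log W(Y_1^n\mid X)-\log V_n$ is nonnegative and has mean $H(P_n\mid X,Y_1^n)\le H(P_n)=O(\log n)$. So $h=h'$, and the second convergence follows.

Clearly $h\le1$. Conditioning on $P_2,P_4,\dots$ gives $h\ge\frac12H(Y_1Y_2\mid X,P_2)$. Two distinct possible instructions, executed in the two orders, give the same $P_2$. They give different $Y_1$ with probability at least $1/2$ over $X$. Hence $h>0$.

On an input of length $l\in[L/2,2L]$, the output length $T$ satisfies $\mathbb E|T-l/d|=O(\sqrt L)$, by Chernoff bounds for $P_t$. Thus $\mathbb E|s|\sim N$ and $H(T)=O(\log L)$. With $n=\lfloor l/d\rfloor$, each of $Y_1^T$ and $Y_1^n$ is determined by the other, by $T$, and by at most $|T-n|$ further bits. So $H(Y_1^T\mid X)=hl/d+o(L)$.

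It follows that the list of blocks has entropy $(h+o(1))N$ given the source strings and the $J_b$. The source strings, the $J_b$ and the block boundaries have total entropy $O(AL+B\log A+B\log L)=o(N)$. Hence $H(s)\sim hN$. ∎

**The good event.** Extend each $X_a$ to an infinite uniform string and run each block's channel forever. Block $b$ consists of the first $T_b$ bits of the resulting *extended block*. The *skeleton* consists of the source lengths, the $J_b$, and all steps $D_{b,t}$. Given the skeleton, each extended block is by itself a sequence of independent uniform bits.

Let $\mathcal G$ be the event that $L/(3d)\le T_b\le3L/d$ and $D_{b,t}\le\Lambda^2$ for all $b$ and all $t\le4L/d$. It depends only on the skeleton, and it implies $N/3\le|s|\le3N$. Chernoff bounds give $\Pr(\mathcal G^c)=N^{-\omega(1)}$ and $\mathbb E|s|^4=O(N^4)$. Hence $\mathcal G^c$ contributes $o(1)$ to the mean of any quantity that is $O(1+|s|^2)$. This covers every code length that we bound from above.

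From now on, pathwise statements are made on $\mathcal G$ and for large $B$. We write $Z=o_1(x)$ for $\mathbb E[|Z|1_{\mathcal G}]=o(x)$.

**Sites and windows.** A *site* is a pair $(b,t)$ with $0\le t\le T_b$. It has:

* a *position* $T_1+\dots+T_{b-1}+t$;
* an *origin* $(J_b,P_{b,t})$;
* an *$n$-word*, namely bits $t+1,\dots,t+n$ of extended block $b$.

There are at most $Q:=A\lfloor2L+1\rfloor=O(N/m)$ origins. An *$n$-window* is an occurrence of a length-$n$ substring in $s$. At most $Bn$ windows cross a block boundary, and the rest are the $n$-words of distinct sites.

For an origin $o=(a,p)$, let $W_o(w)=W(w\mid X_{a,p+1}X_{a,p+2}\cdots)$. Put
$$\mathcal T_o(n,\varepsilon)=\{w\in\{0,1\}^n:W_o(w)\ge2^{-n(h+\varepsilon)}\}.$$
This set has at most $2^{n(h+\varepsilon)}$ elements. We use two facts repeatedly.

**(F1) Fresh start.** The event that $(b,t)$ is a site with a given origin is independent of the source bits and of the instructions of block $b$ after step $t$. This remains true if we also require its position to be divisible by a given integer $j$. So Lemma 1 applies conditionally at such a site. In particular, let $n\to\infty$, $1\le j\le\Lambda^2$, and fix $\varepsilon>0$. Among the $O(N/j)$ sites at positions divisible by $j$, all but $o_1(N/j)$ have their $n$-word in $\mathcal T_o(n,\varepsilon)$, where $o$ is the site's origin.

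**(F2) Far sites.** Put $R=\Lambda^4$. Two sites are *near* if their origins are $(a,p)$ and $(a,p')$ with $|p-p'|\le R$, and *far* otherwise. For $n\le\Lambda^2$, given a skeleton in $\mathcal G$, the $n$-words of pairwise far sites are independent and uniform. Indeed, they use disjoint source bits and disjoint instructions.

## 4. The repeats of the stream

**Lemma 2.** Let $n=\Theta(\Lambda)$ and fix $\varepsilon>0$. All but $o_1(N)$ sites share their $n$-word with at most
$$N^\varepsilon\big(N2^{-n}+m2^{-nh}\big)$$
other sites.

*Proof.* Given a skeleton in $\mathcal G$, two far sites have equal words with probability $2^{-n}$. The same holds for two distinct sites of one block, even if their words overlap, because the extended block is uniform. The expected number of matching pairs of these two kinds is $O(N^22^{-n})$. So the expected number of sites in more than $N^{1+\varepsilon}2^{-n}$ such pairs is $O(N^{1-\varepsilon})$.

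It remains to count near sites in other blocks. Condition on $(b,t)$ being a site with origin $o=(a,p)$. Let $w$ be its word, and let $F$ be the number of near sites in other blocks with word $w$.

Another block copies $X_a$ with probability $1/A$. It then visits a given origin $o'$ at most $1/\Pr(D\ge1)$ times in expectation. Given the source strings, the word at each visit has law $W_{o'}$. Therefore
$$\mathbb E[F\mid X_1,\dots,X_A,w]\le O(m)\sum_{o'\text{ near }o}W_{o'}(w).$$
Given the source strings, $w$ has law $W_o$. Hence
$$\mathbb E\frac{F}{W_o(w)}\le O(m)\,\mathbb E\sum_{o'\text{ near }o}\ \sum_{w'\in\{0,1\}^n}W_{o'}(w')=O(mR).$$
By Markov's inequality, $F\le N^{\varepsilon/2}mW_o(w)$ with probability $1-o(1)$. By Lemma 1 and (F1), $W_o(w)\le N^{\varepsilon/2}2^{-nh}$ with probability $1-o(1)$. Both estimates are uniform in $b,t,o$. Summing over sites proves the lemma. ∎

Define
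$$g(x)=\min\{x,\ \sigma+hx,\ \Lambda\}\qquad(x\ge0).$$
This function is concave and 1-Lipschitz. It equals $x$ for $x\le\sigma$, and equals $\Lambda$ for $x\ge\ell_*$.

**Lemma 3.** Fix $\varepsilon\in(0,1)$. Each bound below holds for the maximum over all sets, or all parsings of $s$, of the stated kind.

(a) Let $n=\Theta(\Lambda)$. For a set $\mathcal S\subseteq\{0,1\}^n$ with $|\mathcal S|\le2^{g(n)}N^{-\varepsilon}$, the number of $n$-windows with value in $\mathcal S$ is $o_1(N)$.

(b) In a parsing, the non-unique phrases of length at least $(1+\varepsilon)\ell_*$ have total length $o_1(N)$.

(c) In a parsing, the number of distinct phrases of length at most $(1-\varepsilon)\ell_*$ is $o_1(N/\Lambda)$.

*Proof.* (a) Apply Lemma 2 with $\varepsilon/2$. Each of $1$, $N2^{-n}$ and $m2^{-nh}$ is at most $N2^{-g(n)}$. So any string is the word of at most $3N^{1+\varepsilon/2}2^{-g(n)}$ non-exceptional sites. The required count is at most $3N^{1-\varepsilon/2}+o_1(N)+Bn$.

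(b) Let $n=\lceil(1+\varepsilon/2)\ell_*\rceil$. Then $N2^{-n}\le N^{-\varepsilon/2}$ and $m2^{-nh}\le m^{-\varepsilon/2}$. By Lemma 2 with a small enough exponent, all but $o_1(N)$ sites share their word with no other site. Each boundary-crossing window equals the word of at most one such site. So only $o_1(N)$ of the $n$-windows are non-unique. A non-unique phrase $z$ with $|z|\ge(1+\varepsilon)\ell_*$ contains $|z|-n+1=\Omega(|z|)$ of them.

(c) Let $n=\lfloor(1-\varepsilon/2)\ell_*\rfloor$. There is a set $\mathcal S$ of size $N^{1-\Omega(1)}$ that contains the values of all but $o_1(N)$ of the $n$-windows. If $\ell_*=\Lambda$, take $\mathcal S=\{0,1\}^n$. Otherwise take $\mathcal S=\bigcup_o\mathcal T_o(n,\varepsilon h/2)$, which has size at most $Qm^{1-\varepsilon^2/4}$, and use (F1).

At most $n^2|\mathcal S|+2\sqrt N=o(N/\Lambda)$ nonempty strings are substrings of members of $\mathcal S$ or have length at most $\Lambda/2$. Consider the other phrases of length at most $(1-\varepsilon)\ell_*$. Apart from $O(1)$ of them at the ends of $s$, each lies inside at least $\varepsilon\ell_*/2$ windows, none of which has its value in $\mathcal S$. Each window contains $O(1)$ such phrases. So there are $o_1(N/\Lambda)$ of them. ∎

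## 5. Proof of Theorem 2

**Part (b).** By Lemma 3(c), the new chunks have total length $o_1(N)$. There are $\lceil|s|/\ell\rceil$ chunks, and each uses at most $\Lambda+O(1)$ bits for its flag and pointer. Finally, $\Lambda/\ell=\rho/(1-\varepsilon)+o(1)$. ∎

**Part (a)** follows from (4) below, by taking expectations and letting $\eta\to0$. Inequality (5) is needed for Theorem 1.

**Lemma 4.** Fix a sufficiently small $\eta>0$. Simultaneously for all exact-match descriptions of $s$, the cost $\mathcal L$ satisfies
$$\mathcal L\ge(\rho-7\eta)|s|-o_1(N),\tag{4}$$
$$\mathcal L\ge(1-5\eta)|s|-2U-o_1(N),\tag{5}$$
where $U$ is the total length of the phrases longer than $\sigma/2$.

*Proof.* Take $\eta<1/4$ with $\eta\Lambda\le\sigma/2$, and put $v=\lceil\eta^2\Lambda\rceil$. Scan the phrases and merge them into *groups*. Close a group as soon as its length reaches $\eta\Lambda$, or the table is about to change, or $s$ ends. In each group, the phrases before the last have total length less than $\eta\Lambda$.

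*Short groups*, of length less than $\eta\Lambda$, number at most $\xi N/\Lambda+1$. Their total length is $o(N)$.

*Long groups* have length $x>(1+2\eta)\ell_*$. Since $\Lambda\le\ell_*$, the last phrase of such a group is longer than both $(1+\eta)\ell_*$ and $(1-\eta)x$. By Lemma 3(b), that phrase is unique, except in groups of total length $o_1(N)$. When it is unique, the group costs at least $(1-\eta)x$.

The remaining groups are *medium*. Call a medium group of length $x$ *cheap* if it costs less than $g(x)-4v$. We claim that cheap groups have total length $o_1(N)$.

Assign to a cheap group the multiple $n$ of $v$ with $x-2v<n\le x-v$. There are $O(1)$ possible values of $n$, each $\Theta(\Lambda)$. Fix one. The groups assigned to it cost less than $g(n)-2v$. A group's content is determined by its table and its concatenated codewords. So these groups have at most $2N^\xi2^{g(n)-2v}$ distinct contents.

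Each of these groups contains between $v$ and $2v$ windows of length $n$. The values of all these windows form a set of size at most
$$4vN^\xi2^{g(n)-2v}\le2^{g(n)}N^{-\eta^2}.$$
By Lemma 3(a), there are $o_1(N)$ such windows, and hence $o_1(N/v)$ such groups. Each has length $O(v)$, which proves the claim.

A medium group of length $x$ that is not cheap costs at least $g(x)-4v\ge g(x)-5\eta x$. By concavity,
$$g(x)\ge\frac{\Lambda x}{(1+2\eta)\ell_*}\ge(\rho-2\eta)x.$$
Summing over medium and long groups gives (4).

For (5), a group longer than $\sigma$ has more than half its length in its last phrase. Such groups therefore have total length at most $2U$. Every medium group of length $x\le\sigma$ has $g(x)=x$. Summing over these gives (5). ∎

## 6. Proof of Theorem 1

Let $\tau$ be the waiting time for $0^M$ in fair coin tosses. We use the classical facts that $\mu:=\mathbb E\tau=2^{M+1}-2$, and that $\tau/\mu$ converges in law to a mean-one exponential as $M\to\infty$ (see [7, §XIII.7]). Markov's inequality, applied to disjoint stretches, gives $\Pr(\tau>2j\mu)\le2^{-j}$ for all $M,j\ge1$.

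**Chunk statistics.** Let $1\le x\le\Lambda^2$, and let $\phi:\mathbb N\to[0,1]$ vanish above $x$. We claim that, uniformly in $M$ and $b$,
$$\mathbb E\sum_{z\text{ starting in block }b}\phi(|z|)=\frac{\mathbb ET_b}{\mu}\,\mathbb E\phi(\tau)+O(x),\tag{6}$$
where the sum is over VLD chunks.

VLD cuts after a bit exactly when the maximal run of zeros ending there has length a positive multiple of $M$. Condition on the skeleton, and let $1\le t<T_b-x$. The first $t$ bits of the block are all zero with probability $2^{-t}$. Outside that event, they determine whether there is a cut after bit $t$. Such a cut has probability
$$\sum_{j\ge1,\ jM<t}2^{-jM-1}=\frac1\mu+O(2^{-t}).$$
The next $x$ bits are uniform and independent of the first $t$, so the next chunk contributes $\mathbb E\phi(\tau)$. The other $O(x)$ values of $t$ contribute $O(x)$. This proves (6).

**The case $c\to\infty$.** Here $\mu=o(\sigma)$. Apply (6) with $x=\sigma/2$ and $\phi(j)=(j/x)1_{j\le x}$. Together with the tail bound on $\tau$, this gives
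$$\mathbb EU=\mathbb E|s|\cdot\frac{\mathbb E[\tau1_{\tau>\sigma/2}]}{\mu}+O(B\Lambda^2)=o(N).$$
Now (5), with $\eta\to0$, gives $\mathbb E\mathcal L_{\rm VLD}\ge(1-o(1))N$.

**The case of bounded $c$.** By passing to subsequences, we may assume that $c$ converges. We have $M\to\infty$ and $\ell_*/\mu=c+o(1)$. For fixed $0\le x<y$, (6) gives
$$\mathbb E\,\#\{z:x\ell_*<|z|\le y\ell_*\}=\frac N{\ell_*}\big(c(e^{-cx}-e^{-cy})+o(1)\big),\tag{7}$$
$$\mathbb E\sum_{|z|>y\ell_*}|z|=N\big((1+cy)e^{-cy}+o(1)\big).\tag{8}$$
Chunks are counted with multiplicity. To get (8), subtract the length of the shorter chunks from $|s|$.

By (7), the expected number of chunks is $O(N/\Lambda)$. So the flags and the header cost $o(N)$. Fix a small $\eta>0$.

*New chunks.* By Lemma 3(b) and (c), their total length lies between
$$\sum_{|z|>(1+\eta)\ell_*}|z|-o_1(N)\quad\text{and}\quad\sum_{|z|>(1-\eta)\ell_*}|z|+o_1(N).$$
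By (8), letting $\eta\to0$, their expected total length is $((1+c)e^{-c}+o(1))N$.

*Pointers, upper bound.* A pointer has at most $\Lambda+O(1)$ bits. By Lemma 3(b), only $o_1(N/\Lambda)$ repeated chunks are longer than $(1+\eta)\ell_*$. Use (7) and $\Lambda/\ell_*=\rho$, and let $\eta\to0$. The expected pointer cost is at most $(\rho c(1-e^{-c})+o(1))N$. This proves (2) when $c\to0$.

*Pointers, lower bound.* Suppose that $c$ has a positive limit, so that $M=O(\log\Lambda)$. We first show that the dictionary becomes large early.

Divide each block into intervals of length $4\lceil\ell_*\rceil$. Call an interval *successful* if its first and last quarters each contain $0^M$ and its middle half does not. This has probability $(1-e^{-c})^2e^{-2c}+o(1)=\Omega(1)$. Given the skeleton, the intervals of one block are independent. Every occurrence of $0^M$ has a cut after one of its bits. So a successful interval contains a whole chunk of length at least $2\ell_*-M\ge\frac32\ell_*$.

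Each block thus contains $\Omega(L/\Lambda)$ such chunks with probability $1-o(1)$. By Markov's inequality, with probability $1-o(1)$, at least half of the first $\lceil\eta B\rceil$ blocks do. By Lemma 3(b), all but $o_1(N/\Lambda)$ of these chunks are unique. Hence, on an event $\mathcal H$ of probability $1-o(1)$, every later pointer has at least $\Lambda-O(\log\Lambda)$ bits.

Let $K$ count the chunks that start after block $\lceil\eta B\rceil$ and have length in $(\eta\ell_*,(1-\eta)\ell_*]$. On $\mathcal G$ we have $K=O(N/\Lambda)$, so restricting to $\mathcal H$ changes its mean by $o(N/\Lambda)$. By Lemma 3(c), all but $o_1(N/\Lambda)$ of these chunks are coded by pointers. By (6), the expected pointer cost is at least
$$(1-\eta)\rho c\big(e^{-c\eta}-e^{-c(1-\eta)}\big)N-o(N).$$
Letting $\eta\to0$ proves (2).

**Optimizing $M$.** The main term of (2) is
$$F(c)=e^{-c}+\rho c+(1-\rho)ce^{-c}\ \ge\ e^{-c}+\rho c\ \ge\ \rho\ln(e/\rho).$$
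Also $\rho\ln(e/\rho)\le1$. Every sequence of markers has a subsequence along which $c$ is bounded or tends to infinity. This gives the lower bound in (3).

For the upper bound, put $c_1=\ln(e/\rho)\ge1$, which is bounded because $\rho\ge h$. Choose $M$ with $c_1\le c<2c_1$. Then
$$F(c)\le(1+c_1)\rho/e+2\rho c_1\le3\rho c_1.\qquad∎$$

## 7. Proof of Theorem 3

### The algorithm

Streams shorter than a suitable constant are stored verbatim after their length. Otherwise put
$$n=\lceil\log|s|\rceil,\qquad k=\lceil\sqrt n\,\rceil,\qquad S=nk.$$
Cut $s$ into *segments* of $S$ bits, and store the remainder verbatim. Cut each segment into $n$ chunks of $k$ bits. A *binning rule*, given below, partitions the segments into bins.

For $r\in\{0,\dots,k\}$, the dictionary of a bin consists of the $2^r$ most frequent chunk values in that bin, or all of its values if there are fewer. Encode $|s|$ and $r$ by a prefix code. Then write, for each segment in order, an $n$-bit bin number followed by its chunks. Each chunk is written as two flag bits followed by one of:

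* its $k$ bits, to be entered in the bin's dictionary, at the first occurrence in the bin of a dictionary value;
* an $r$-bit pointer, at later occurrences of a dictionary value;
* its $k$ bits, not to be entered, for any other value.

The encoder uses the best $r$. The code is prefix-free, so $\mathbb E\mathcal L\ge H(s)$. The decoder does not need the binning rule. Apart from binning, the running time is $|s|\,\mathrm{polylog}|s|$, by sorting.

On $\mathcal G$, the parameter $n$ takes $O(1)$ values, so (F1) can be applied to each value separately. Also $n$ is determined by the skeleton, $2^n\ge N/3$, and $S\le\Lambda^2$.

A segment is *interior* if it lies within one block. At most $B$ segments are not interior. We identify an interior segment, and each of its chunks, with its starting site. A bin is *narrow* if the chunks of its interior segments have at most $\Lambda^5$ distinct origins.

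**Lemma 5.** Suppose that, for some fixed $\alpha>0$ and with probability $1-o(1)$, some family of at most $N^{1-\alpha}$ narrow bins contains all but $o(N/S)$ segments. Then $\mathbb E\mathcal L\le(h+o(1))N$.

*Proof.* The code has length $O(N)$ on $\mathcal G$, so we may assume that the family exists. Fix $\varepsilon>0$ and take $r=\min\{k,\lceil k(h+2\varepsilon)\rceil\}$.

For a narrow bin, the union of the sets $\mathcal T_o(k,\varepsilon)$ over its origins has size at most
$$\min\{2^k,\Lambda^52^{k(h+\varepsilon)}\}\le2^r,$$
because $k\sim\sqrt\Lambda$. The bin's dictionary consists of its most frequent values, so it misses no more of the bin's chunks than this union does. The number of chunks written in full is therefore at most the sum of:

* $N^{1-\alpha}2^k$, for first occurrences in the family;
* $o(N/k)$, for segments outside the family;
* $Bn$, for segments that are not interior;
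* the number of chunks of interior segments that lie outside their own $\mathcal T_o(k,\varepsilon)$, which is $o_1(N/k)$ by (F1).

These chunks cost $o_1(N)$ bits. Flags and bin numbers cost three bits per chunk. So $\mathcal L\le|s|(r+3)/k+o_1(N)$. Take expectations and let $\varepsilon\to0$. ∎

It remains to give binning rules that satisfy the hypothesis of Lemma 5. We use the fact that an $o_1(x)$ variable is $o(x)$ with probability $1-o(1)$.

### (a) Binning by prefix

*Two segments share a bin exactly when their first $n$ bits agree.* This takes one sort.

Since $\limsup\kappa h<1$, there is a fixed $\eta>0$ with $n(h+\eta)\le(1-\eta)\log m$. The bins whose prefix lies in $\bigcup_o\mathcal T_o(n,\eta)$ number at most $Qm^{1-\eta}=N^{1-\Omega(1)}$. By (F1), they contain all but $o_1(N/S)$ segments.

By (F2), the expected number of far pairs of interior segments with equal prefixes is at most $(3N/S)^22^{-n}=O(N/S^2)$. If one interior segment of a bin is near all the others, the bin has at most $3R+1$ chunk origins and is narrow. So every interior segment in a bin that is not narrow belongs to such a far pair. Discarding the bins that are not narrow loses $o_1(N/S)$ segments. Lemma 5 applies.

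### (b) Binning by Hamming distance

Call two segments *close* if their Hamming distance is at most $S/2-S/\log n$. *Scan the segments. Put each in the first bin whose first member is close to it, or else open a new bin.* This takes time $|s|^2\,\mathrm{polylog}|s|$.

Condition on the skeleton. If an interior segment reads no source bit that a second segment reads, it is uniform and independent of the second. By Hoeffding's inequality, the two are close with probability at most $\exp(-2S/\log^2n)=N^{-\omega(1)}$.

Two interior segments with the same origin have distance $\mathrm{Bin}(S,2\delta(1-\delta))$. Since $2\delta(1-\delta)<1/2$, they fail to be close with probability $e^{-\Omega(S)}=N^{-\omega(1)}$.

By a union bound, with probability $1-o(1)$ neither exception occurs for any pair. Then the interior segments that open bins have distinct origins, so there are at most $Q+B=N^{1-\Omega(1)}$ bins. Each interior member of a bin reads one of the at most $S$ source bits read by the bin's first member. So each bin has at most $S(2S+1)\le\Lambda^5$ chunk origins. Lemma 5 applies.

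### (c) Binning by greedy covering

If $h=1$, any binning works, with $r=k$. Otherwise fix $\theta\in(h,1)$ and an integer $C\ge2/(1-\theta)$. The *probe* of a segment is its first $Cn$ bits. Put $q=\lceil2dCn\rceil$. For $x\in\{0,1\}^q$, define the ball
$$\mathcal B(x)=\big\{y\in\{0,1\}^{Cn}:\Pr(Y_1^{Cn}=y,\ P_{Cn}\le q\mid\text{input begins with }x)\ge2^{-\theta Cn}\big\}.$$
It has at most $2^{\theta Cn}$ elements.

*Repeatedly choose the ball that contains the probes of the most unassigned segments, and make those segments a bin. When no ball contains any, put the remaining segments in one last bin.* There are $2^q=|s|^{O(1)}$ balls. Membership is decided by dynamic programming over $(t,P_t)$. So the rule uses polynomially many operations.

*Few bins suffice.* With probability $1-o(1)$, we have $P_{Cn}\le q$ and, by Lemma 1, $V_{Cn}\ge2^{-\theta Cn}$. By the fresh-start property (F1), all but $Z=o_1(N/S)$ segments have their probe in the ball of the $q$ source bits that follow their origin. There are at most $Q$ such balls.

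Hence, when $u$ segments are unassigned, the greedy step takes at least $(u-Z)/Q$ of them. After at most $Q\lceil\Lambda\rceil=N^{1-\Omega(1)}$ steps, at most $Z+3Ne^{-\Lambda}\le Z+1$ segments remain.

*The greedy bins are narrow.* Fix an integer $j$. By (F2), the probability that some ball contains the probes of $j$ pairwise far interior segments is at most
$$2^q(3N)^j2^{-(1-\theta)Cnj}\le2^q(27/N)^j.$$
This is $o(1)$ for a large enough constant $j$. Outside this event, a maximal pairwise far set of interior segments in a greedy bin has fewer than $j$ members. Every interior segment of the bin is near one of them. So the bin has at most $j(3R+1)\le\Lambda^5$ chunk origins. Lemma 5 applies. ∎

## 8. Scope

The results are first-order asymptotics for a fixed channel. They do not address edit rates that vanish with $B$, as in [2, 3]. The error terms can decay slowly: the flags of binned deduplication alone cost $\Theta(N/\sqrt{\log N})$ bits. Theorem 2(a) does not cover pointers coded relative to the current position or to a long context. Some restriction of this kind is necessary, as Theorem 3 shows.
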